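# Pebble tree-walking automata can be neither determinized nor complemented

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a language of finite trees that is accepted by a nondeterministic tree-walking automaton without pebbles, but whose complement is accepted by no nondeterministic tree-walking automaton with any number of nested pebbles. It follows that deterministic, positive and unrestricted monadic transitive closure give three different logics on trees. This answers questions of Engelfriet and Hoogeboom. We also prove that the negation hierarchy of monadic transitive closure logic on trees is strict at every level.

## 1. Introduction

Trees are finite, ordered and ranked. Atomic formulas express labels, the $i$-th child relations, ancestry and equality. TC denotes reflexive transitive closure of arity one, with parameters allowed. DTC is its deterministic version, and posTC restricts TC to positive occurrences. All automata have one head.

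Engelfriet and Hoogeboom [EH] proved that deterministic tree-walking automata with nested pebbles define exactly the FO+DTC languages, and that nondeterministic ones define exactly the FO+posTC languages. They asked whether the inclusions

$$\mathrm{FO{+}DTC}\subseteq \mathrm{FO{+}posTC}\subseteq \mathrm{FO{+}TC}\subseteq \mathrm{MSO}$$

are strict. The first two questions ask whether pebble automata can be determinized and complemented. They also asked whether deterministic pebble automata can simulate all nondeterministic automata without pebbles.

### Previous results

- Bojańczyk and Colcombet [BC1, BC2] showed that automata without pebbles cannot be determinized and do not accept all regular languages.
- Bojańczyk, Samuelides, Schwentick and Segoufin [BSSS] separated FO+posTC from MSO. For each $m$, they also gave a tree-walking language that no deterministic $m$-pebble automaton accepts. The language depends on $m$.
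- Ten Cate and Segoufin [CS] separated FO+TC from MSO, settling the third inclusion.
- Martynova and Okhotin [MO] showed that automata without pebbles are not closed under complement. Their language is first-order definable, so pebble automata accept its complement.

On unordered graphs, the negation hierarchy of transitive closure logic is strict [GM]. With unbounded arity, it collapses on ordered structures, including trees, by the Immerman–Szelepcsényi theorem [Imm, Sze]. To my knowledge, the first two inclusions above have remained open.

### New results

**Theorem A.** There is a language accepted by a nondeterministic tree-walking automaton without pebbles whose complement is not definable in FO+posTC.

FO+DTC is closed under complement, so no deterministic pebble automaton accepts this language. Theorem A therefore answers the three remaining questions above.

Let $\mathrm{Pos}(\Phi)$ be the closure of a set $\Phi$ of formulas under $\wedge,\vee,\exists,\forall$ and TC. Let $\Sigma_0$ be the quantifier-free formulas, and put $\Sigma_{k+1}=\mathrm{Pos}(\Sigma_k\cup\neg\Sigma_k)$. Then $\Sigma_1$ is FO+posTC and $\bigcup_k\Sigma_k$ is FO+TC. Each level $k\ge1$ allows arbitrarily deep nesting of quantifiers and closures.

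**Theorem B.** For every $k\ge1$, the class of $\Sigma_k$-definable tree languages is not closed under complement. Consequently

$$\mathrm{FO{+}DTC}\subsetneq\mathrm{FO{+}posTC}=\Sigma_1\subsetneq\Sigma_2\subsetneq\cdots\subsetneq\mathrm{FO{+}TC}.$$

Both theorems hold over one fixed alphabet, and also for binary trees. The proof uses none of the earlier separations. It does not address the hierarchy in the arity of TC.

### Outline

The languages consist of true Boolean terms that use one fixed reachability gate. Section 3 reduces the theorems to a statement about walking automata with monotone look-around.

Sections 4 and 5 show that, if this statement fails, the automaton certifies falsity through some number $\delta>0$ of separate channels. This number is the same at the output of a gate as at each input. Sections 6 and 7 show that our gate needs more than $\delta$ tests per input on average, which is impossible.

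The use of idempotent tree patterns follows [BC1, BC2]. Recurrent classes of idempotent path relations are used for strings in [OAI]. The group action on these classes is a form of a classical fact about relations [MP], which we prove below.

## 2. The languages

Fix a sufficiently large absolute constant $n$, determined in Section 7. We define a monotone Boolean gate $\gamma$ by a directed graph with a source and a sink.

The *main inputs* are $x_i$ for $i\in[n]$, and $a_W,b_W$ for $W\subseteq[n]$. Each main input $v$ is an edge $v^-\to v^+$ between two vertices of its own. The *permanent edges* are

$$\text{source}\to a_W^-,\qquad x_i^+\to x_j^-,\qquad b_W^+\to\text{sink}\qquad(\text{all }W,i,j),$$

$$a_W^+\to x_i^-,\qquad x_i^+\to b_W^-\qquad(i\in W).$$

Each main input $v$ also has two *auxiliary inputs*, the edges $\text{source}\to v^-$ and $v^+\to\text{sink}$. The gate is true if the sink can be reached from the source using permanent edges and true inputs.

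When all auxiliary inputs are false, the following properties are immediate.

**(G1)** The gate is true exactly when there are true inputs $a_W,x_i,x_j,b_{W'}$ with $i\in W$ and $j\in W'$. Here $i=j$ is allowed.

**(G2)** Suppose that the gate and a main input $v$ are false. After the two auxiliary inputs of $v$ are made true, the gate computes the identity as a function of $v$.

Let $L_k$ consist of the true terms over $\{0,1,\wedge,\vee,\neg,\gamma\}$ with fewer than $k$ negations on each branch.

**Lemma 1.** A nondeterministic tree-walking automaton accepts $L_1$, and $L_k$ is definable in $\Sigma_k$.

*Proof.* To verify a subterm, the automaton guesses a source–sink path in the graph of its top gate. For $\wedge$ and $\vee$, use two edges in series and in parallel. To cross an input edge, it descends to that child, verifies it, and returns. The child number identifies the edge just crossed, so no stack is needed. It returns from a leaf $1$ and gets stuck at a leaf $0$. A preliminary traversal checks that there are no negations.

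Kleene's construction expresses the runs of a finite-state walker positively in the formulas defining its steps [EH, Section 5]. Restricting runs to descendants of $x$ gives a $\Sigma_1$ formula $\varphi_1(x)$ for the truth of a negation-free subterm. To obtain $\varphi_{k+1}$, let the walker verify a negation by testing $\neg\varphi_k$ at its child. The bound on the number of negations is first-order. ∎

For binary trees, read $\gamma$ as a fixed binary pattern with distinctly labelled nodes, and give $\neg$ a dummy child. No argument below needs a gate to occupy a single node.

## 3. Reduction to a statement about paths

A *context* is a tree with one hole. The hole is not counted as a node. Juxtaposition denotes substitution. We use the standard fact that equality of MSO types of a fixed rank is a congruence of finite index on trees and contexts.

A pair $(s,s')$ of trees *preserves* a formula $\varphi(\bar x)$ if

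$$Ks\models\varphi(\bar v)\ \Longrightarrow\ Ks'\models\varphi(\bar v)$$

for every context $K$ and all nodes $\bar v$ of $K$. This relation is transitive, and it survives placing both trees in the same context.

Fix any two trees $\mathbf0,\mathbf1$. From now on, a *term* is an expression built from the formal constants $\mathbf0,\mathbf1$ with $\vee$ and $\gamma$. It has a truth value and denotes a tree.

**Theorem 2.** Let $\Phi$ be a finite set of MSO formulas preserved by $(\mathbf0,\mathbf1)$. Every finite subset of $\mathrm{Pos}(\Phi)$ is preserved by a pair $(N,Y)$ consisting of a false term and a true term.

*Proof of Theorems A and B from Theorem 2.* We show by induction that every finite subset of $\Sigma_k$ is preserved by a pair (false tree, true tree) with fewer than $k$ negations on each branch. Taking the empty context then shows that no $\Sigma_k$ sentence defines the complement of $L_k$.

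For $k=1$, take $\mathbf0=0$ and $\mathbf1=1$. Every pair preserves quantifier-free formulas.

For the step, consider a finite subset of $\mathrm{Pos}(\Phi\cup\neg\Phi)$, where $\Phi\subseteq\Sigma_k$ is finite. Let $(N,Y)$ be given by induction for $\Phi$. For $0\le i\le2m$, put

$$t_i=\bigvee_{j=1}^m(s_{2j-1}\wedge\neg s_{2j}),$$

where $s_1,\dots,s_i$ are $Y$ and the other arguments are $N$. Then $t_i$ is true exactly when $i$ is odd, and $(t_i,t_{i+1})$ preserves $\Phi$.

For large $m$, two of these trees have the same MSO type of a rank sufficient for $\Phi$. By transitivity, some consecutive pair preserves $\Phi$ in both directions, and hence also preserves $\neg\Phi$ in both directions. Take its false member as $\mathbf0$ and its true member as $\mathbf1$, and apply Theorem 2. ∎

### Walkers

We represent parameters by marks on nodes. A *walker* has a finite set $Q$ of states and assigns to each marked tree $t$ a directed graph on $\mathrm{nodes}(t)\times Q$. The set $\{v\}\times Q$ is the *port* of $v$.

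Every edge has an *owner*. A node $v$ owns only edges among its own port and the ports of its children. Whether it owns a particular such edge is an MSO property of $(t,v)$. Edges with different owners are regarded as distinct.

A path is *inside* a part of the tree if that part owns all its edges. It *avoids* the part if that part owns none of them. A subtree has a top port. A context also has a bottom port, at its hole.

A *piece* is an unmarked tree, an unmarked context, or an *outer context*. An outer context may be marked, and is placed at the root above an unmarked tree. For pieces of the same kind, write $P\preceq P'$ if replacing $P$ by $P'$ never removes an edge owned by a node outside $P$. This preorder is compatible with substitution. Write $\simeq$ for its equivalence relation.

**Proposition 3.** Fix a walker and a finite set $\Psi$ of MSO formulas. Suppose that $N_0$ is a false term, $Y_0$ is a true term, $N_0\preceq Y_0$, and $(N_0,Y_0)$ preserves $\Psi$. Then there is a pair $(N,Y)$ with the same properties such that, for every outer context $K$:

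$(*_K)$ If a path inside $N$ in $KN$ joins two vertices of its top port, then a path inside $Y$ in $KY$ joins the same vertices.

*Proof of Theorem 2 from Proposition 3.* Add subformulas one at a time, keeping a pair that preserves the set $\Psi$ of all formulas treated so far. Conjunction and disjunction need no change.

For each other operation, applied to $\psi\in\Psi$, we construct a walker for which $N_0\preceq Y_0$ and in which the new formula is expressed by reachability. Proposition 3 then completes the step. Edges owned by $K$ survive the replacement of $N$ by $Y$, and $(*_K)$ replaces the subpaths inside $N$.

For $\forall x\,\psi$, use a depth-first traversal that can pass a node only if it satisfies $\psi$. For $\exists x\,\psi$, wander through the tree and change state at a node satisfying $\psi$. Both walks begin and end at the root. Preservation of $\psi$ gives $N_0\preceq Y_0$.

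For the transitive closure of $\psi(x,y,\bar z)$, choose representatives of the finitely many relevant MSO types of marked trees and contexts that contain $x$ but not $y$. Say that $P$ *dominates* $P'$ if every completion of $P'$ satisfying $\psi$ also satisfies $\psi$ with $P$ in place of $P'$.

The walker has a resting state and one state for each representative. It simulates a $\psi$-step by following the simple path from $x$ to $y$. Its state claims that the part of the tree behind it dominates the representative.

A node $v$ first does one of two things. It starts from rest and places $x$ at $v$, or it receives a representative and substitutes it for the corresponding component of $t-v$. It may then send through another port any representative dominated by the resulting part behind that port. It may instead return to rest if the resulting tree satisfies $\psi$ with $y=v$.

These conditions depend only on the label and marks of $v$ and the types of the components of $t-v$, so they are MSO-definable. By induction all claims are true, and exact types can always be sent. Reachability between resting vertices is therefore the transitive closure of $\psi$. Finally, replacing an unmarked $N_0$ by $Y_0$ produces a dominating piece, so $N_0\preceq Y_0$. ∎

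The rest of the paper proves Proposition 3.

## 4. Normal forms

### 4.1 A group of contexts

Let $\approx$ be equality of MSO types of sufficiently large rank. We choose the rank so that $\approx$ implies $\simeq$, equivalent trees preserve $\Psi$, and equivalent unmarked pieces have the same inside reachability between their ports in every surrounding.

A term context is *transparent* if it computes the identity Boolean function. Modulo $\approx$, transparent contexts form a finite monoid $M$. Choose an idempotent $e$ in its minimal ideal. Then $G=eMe$ is a group with identity $e$. We always represent its elements by transparent contexts.

Put $N=eN_0$, and call a term $s$ *normal* if $es\approx s$. Define the subgroups

$$G_0=\{g\in G:g\simeq e\},\qquad H=\{g\in G_0:gN\approx N\}.$$

If $g\preceq h$ in $G$, the powers of $g^{-1}h$ form an increasing chain from $e$ back to $e$. Hence

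$$g\preceq h\ \Longrightarrow\ g\simeq h\qquad(g,h\in G).\tag{1}$$

Let $\Omega_0(s,s')=e(es\vee es')$, and put $g_1=\Omega_0(\square,N)$ and $g_2=\Omega_0(N,\square)$. Since $g_1N=g_2N$, the pattern

$$\Omega(s,s')=g_1^{-1}\Omega_0(s,g_2^{-1}g_1s')$$

computes disjunction and satisfies

$$\Omega(\square,N)\approx e\approx\Omega(N,\square).\tag{2}$$

Applying (1) to $\Omega(s,\square)$ and $\Omega(s',\square)$, and then substituting $N$, gives

$$s\preceq s'\ \Longrightarrow\ s\simeq s'\qquad(s,s'\text{ false and normal}).\tag{3}$$

**Lemma 4.** There is a pattern $\Gamma$, obtained by attaching elements of $G$ to the output and inputs of $\gamma$, with the following property. Fill the auxiliary inputs with $N$, and the main inputs with $N$ or with true terms $\succeq N$, so that the result is false. If a main input holds $N$, then its context $C$ satisfies $C\preceq e$. If $C$ is transparent, then $C\in G_0$.

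*Proof.* Let $\Gamma_0$ be $\gamma$ with $e$ attached at the output and at every input. For a main input $v$, form a context $g_v$ from $\Gamma_0$ by putting the hole at $v$, putting $eY_0$ at its auxiliary inputs, and putting $N$ elsewhere. By (G2), $g_v\in G$.

By (3), all the terms $g_vN$ are $\simeq\Gamma_0(N,\dots,N)$. Fix a main input $v_0$, and put $f=g_{v_0}^{-1}$ and $h_v=(fg_v)^{-1}$. Then $h_vN\simeq N$. Let $\Gamma$ be $f\Gamma_0$ with $h_v$ inserted at each main input $v$.

Given $C$ with its hole at $v$, let $C'$ result from putting $eY_0$ at the auxiliary inputs of $v$. Then $C\preceq C'$, and $C'\in G$ by (G2). Resetting the other main inputs to $N$ shows that $C'\succeq fg_vh_v\approx e$. Thus $C'\simeq e$ by (1). The last assertion also follows from (1). ∎

### 4.2 Choosing one outer context

A *candidate* is a true normal term $Y\succeq N$ such that $(N,Y)$ preserves $\Psi$. One example is $eY_0$. It *solves* $K$ if $(*_K)$ holds, which depends only on the $\simeq$-class of $K$.

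Consider the finitely many classes of outer contexts $K$ with $Ke\approx K$. Choose a candidate that solves a maximal set $\mathcal S$ of them. If it solves them all, we are done: $(*_{Ke})$ for $(N,Y)$ implies $(*_K)$ for $(eN,eY)$.

Suppose otherwise, and fix a $\preceq$-minimal such $K$ outside $\mathcal S$. We will derive a contradiction. **From now on, all terms are placed in this $K$.**

Call a candidate *admissible* if it solves all of $\mathcal S$. By maximality, no admissible term solves $K$.

If $Y,Y'$ are admissible and $h\in H$, then $hY$ and $\Omega(Y,Y')$ are admissible. Indeed, $hN\approx N\approx\Omega(N,N)$. Below any $K'\in\mathcal S$, the displayed arguments $N$ have outer context $\simeq K'$, so the subpaths inside them can be replaced.

### 4.3 Paths through group elements

When $g\in G_0$ occurs below an outer context $\simeq K$ and above a tree $\simeq N$, it always owns the same edges. Call these edges *standard*.

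The top-to-top reachability relation inside $g$ can only grow when $g$ is replaced by $gh$. Since $G_0$ is a group, this relation is independent of $g$. The same holds for bottom-to-bottom reachability. Let $J\subseteq Q^2$ be the reflexive transitive closure of the union of these two relations.

Let $\mathrm{down}(g)$ be top-to-bottom reachability inside $g$. We compose relations in path order. Splitting a path at its first and last arrival at the middle port gives

$$\mathrm{down}(gh)=\mathrm{down}(g)\,J\,\mathrm{down}(h).$$

Hence $D(g)=J\,\mathrm{down}(g)\,J$ satisfies $D(gh)=D(g)D(h)$. It describes the paths inside $ege$ from the top of $g$ to its bottom.

The relation $D(e)$ is idempotent. Call a state *recurrent* if $D(e)$ relates it to itself. Writing $D(e)$ as a high power of itself and finding a repeated state shows that every pair in $D(e)$ factors through a recurrent state. Let $P^\downarrow$ contain one representative of each class of mutually related recurrent states. Order it by $d\ge d'$ iff $(d,d')\in D(e)$.

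For $g\in G_0$ and $d\in P^\downarrow$, we have $(d,d)\in D(g^{-1})D(e)D(g)$. So there is an element $gd\in P^\downarrow$ with

$$(d,gd)\in D(g^{-1}),\qquad(gd,d)\in D(g).$$

Multiplicativity shows that $(d',d)\in D(g)$ iff $d'\ge gd$. Thus $gd$ is unique and monotone in $d$. The two displayed conditions compose, so $g(hd)=(gh)d$. This defines an action of $G_0$ by order automorphisms.

Upward paths give a second poset $P^\uparrow$ with an action of $G_0$. Here too, $u\ge u'$ means that $u$ leads to $u'$. We regard the two posets as disjoint. In either one, comparable elements of the same orbit are equal, because the group is finite.

A *frame* is a copy of $ee$. Its *junction* is the port between the two copies of $e$. For $g\in G_0$ and $s\simeq N$, we have shown the following about paths inside $ee\,g\,ee\,s$ that avoid $s$:

$$\begin{aligned}d'\text{ at the upper junction reaches }d\text{ at the lower}&\iff d'\ge gd,\\ u\text{ at the lower junction reaches }u'\text{ at the upper}&\iff gu\ge u'.\end{aligned}\tag{4}$$

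These paths remain when $s$ is replaced by a $\preceq$-larger tree.

For normal $s\succeq N$, let $R(s)\subseteq P^\downarrow\times P^\uparrow$ contain $(d,u)$ if a path inside $ees$ leads from $d$ to $u$ at the junction. We call it a *path for* $(d,u)$. Order pairs by

$$(d,u)\sqsubseteq(d',u')\iff d'\ge d\text{ and }u\ge u'.$$

By (4), $R(s)$ is upward closed and $gR(s)\subseteq R(gs)$. Applying $g^{-1}$ gives

$$R(gs)=gR(s)\qquad(g\in G_0).\tag{5}$$

### 4.4 Visits and their labels

Let $\mathcal N$ be the set of false terms $s$ such that $s\approx gN$ for some $g\in G_0$.

When studying paths in $\Omega$ or $\Gamma$, we put a frame above the whole pattern and one above each argument. This changes no types. All paths are taken inside this framed term.

An argument together with its frame is a *cell*. The cell is *full* if its outer context is $\simeq K$. A *visit* is a maximal subpath inside the cell that uses an edge of the argument. Its *entry* and *exit* lie in the cell's top port.

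**Lemma 5.** Suppose that a cell has argument $s\in\mathcal N$ and outer context $\preceq K$. Every visit has a *label*: a minimal pair $(d,u)$ of $R(s)$ such that, using standard edges of the frame, the entry reaches $d$ at the junction and $u$ at the junction reaches the exit.

*Proof.* Every edge of the cell is also present when the cell is full. The part of the visit up to its first arrival at the bottom of the frame gives a pair in

$$\mathrm{down}(ee)=\mathrm{down}(e)\,D(e)\,\mathrm{down}(e).$$

Factor the middle relation through some $d\in P^\downarrow$. We have $\mathrm{down}(e)D(e)=\mathrm{down}(e)J$ and $D(e)\mathrm{down}(e)=J\,\mathrm{down}(e)$. So this part can be rerouted through $d$ at the junction.

Reroute the final upward part through some $u$ in the same way. Then $(d,u)\in R(s)$. By the same identities and their upward versions, any minimal pair below $(d,u)$ is a label. ∎

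Choose a label for each visit as a function of its endpoints and the argument. We will often *splice* visits. If two visits to a full cell have labels $(d,u)$ and $(d',u')$, and $(d,u')\in R(s)$, then a path inside the cell joins the entry of the first to the exit of the second.

Say that $Y$ *loses* a minimal pair of $R(N)$ if that pair is not in $R(Y)$. By Lemma 5, applied to $eeN$ directly below $K$, a candidate that loses nothing solves $K$. So every admissible term loses something.

Choose an admissible $Y_*$ that loses as few pairs as possible, and put $\mathcal Y=\{hY_*:h\in H\}$. By (5), all members of $\mathcal Y$ lose equally many pairs. Let $\Lambda$ be the set of pairs lost by at least one member. It is nonempty and $H$-invariant.

For $s\approx gN$ in $\mathcal N$, the set $\Lambda(s)=g\Lambda$ is therefore well defined. Its elements are the *channels* of $s$. A channel $(d,u)$ has *start* $d$ and *end* $u$.

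## 5. The structure of channels

**Lemma 6.** Let $s_1,s_2\in\mathcal N$, and let $g_i\in G_0$ be the context of the $i$-th argument in $\Omega(s_1,s_2)$. Every minimal pair $c$ of $R(\Omega(s_1,s_2))$ has a path that visits each cell at most once. Its visit to cell $i$, if any, has label $g_i^{-1}c$. If $c$ is a channel, every path for $c$ visits both cells.

*Proof.* Take a path with fewest visits. Suppose that its first and last visits to cell $i$ have labels $(d,u)$ and $(d',u')$. By (4), there is a path for $(g_id,g_iu')$. By (5), $(d,u')\in R(s_i)$. Splicing shows that there is only one visit. Its label $\lambda$ satisfies $g_i\lambda\sqsubseteq c$ by (4), and equality follows from minimality.

A path that does not visit cell $i$ survives the replacement of $s_i\approx gN$ by any $gY$ with $Y\in\mathcal Y$. By (5), it cannot be a path for a channel. ∎

Let $A$ and $B$ be the sets of starts and ends of $\Lambda$. A *block* is a connected component of the bipartite graph with edge set $G_0\Lambda$. For channels $c=(d,u)$ and $c'=(d',u')$ of $s$, write

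$$c\trianglerighteq c'\iff(d,u')\in R(s).$$

**Lemma 7.**

1. Every $\Lambda(s)$ is a perfect matching between $A$ and $B$.
2. The relation $\trianglerighteq$ is a preorder. Its equivalence classes have at most two elements.
3. Any two members of $\Lambda$ in the same block lie in one $H$-orbit.
4. Define the *height* of $c\in\Lambda(s)$ as the number of $c'\in\Lambda(s)$ with $c\trianglerighteq c'$. The height depends only on the block of $c$, and is invariant under $G_0$.

*Proof.* In $\Omega$, use subscripts $0,1,2$ for vertices at the top junction and at the two cell junctions. Write $\rightsquigarrow$ for a path avoiding both arguments. These paths are the same for all arguments in $\mathcal N$.

Let $(d,u)\in\Lambda(s)$, and apply Lemma 6 to $\Omega(s,N)\approx s$. The label at cell 1 is $(d,u)$. The label $(d',u')$ at cell 2 belongs to $\Lambda$ and lies in the same orbit.

If cell 1 comes first, then

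$$d_0\rightsquigarrow d_1,\qquad u_1\rightsquigarrow d'_2,\qquad u'_2\rightsquigarrow u_0.$$

Reading the last path in $\Omega(N,N)$ gives $u'\ge u$, by (2) and (4). Hence $u'=u\in B$. If cell 2 comes first, we similarly get $d'=d\in A$. Thus the channel has one of two directions:

$$\text{forward: }d_0\rightsquigarrow d_1,\ u_2\rightsquigarrow u_0;\qquad\text{backward: }d_0\rightsquigarrow d_2,\ u_1\rightsquigarrow u_0.$$

We cannot have both $d_0\rightsquigarrow d_i$ and $u_i\rightsquigarrow u_0$ for the same $i$. Putting $s$ in cell $i$ and $N$ in the other cell would contradict Lemma 6. So the direction is determined by the start alone, and also by the end alone. It is therefore constant on blocks.

The same argument for $\Omega(N,s)$ gives $d\in A$ in the forward case and $u\in B$ in the backward case. Hence $\Lambda(s)\subseteq A\times B$.

For $s=N$, both labels are $(d,u)$. A forward member of $\Lambda$ therefore has paths

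$$d_0\rightsquigarrow d_1,\qquad u_1\rightsquigarrow d_2,\qquad u_2\rightsquigarrow u_0.\tag{6}$$

For backward members, exchange the two cells here and below.

*Assertions 1 and 2.* Suppose that $c\trianglerighteq c'\trianglerighteq c''$ in $\Lambda$, with $c'$ forward. In $\Omega(N,N)$ there is a path

$$d_0\to d_1\to u'_1\rightsquigarrow d'_2\to u''_2\to u''_0.$$

This proves transitivity.

If $c\trianglerighteq c'$ are both forward, consider the paths

$$d_0\rightsquigarrow d_1\to u'_1\rightsquigarrow d'_2,\qquad u_1\rightsquigarrow d_2\to u'_2\rightsquigarrow u'_0.$$

They avoid the second and the first argument, respectively. By (4), $d\ge d'$ and $u\ge u'$. So equivalent channels with the same direction are equal. This proves assertion 2 for $\Lambda$, and (5) transfers it to $\Lambda(s)$.

Members of $\Lambda$ with a common start or end are equivalent and have the same direction. So $\Lambda$ is a matching. Each $\Lambda(s)$ is a matching of the same size contained in $A\times B$, which proves assertion 1.

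*Assertions 3 and 4.* Let $(d,u')\in\Lambda(s)$ be forward, and let $c=(d,u)$ and $c'=(d',u')$ be the members of $\Lambda$ that meet it. Put $g_1=\Omega(\square,s)$ and $g_2=\Omega(s,\square)$. Then $g_1N\approx s\approx g_2N$.

By (4) and (6), $g_1d=d$ and $g_2u'=u'$. Assertion 1 now gives

$$g_1c=(d,u')=g_2c'.$$

Thus $g_2^{-1}g_1\in H$ maps $c$ to $c'$. By (5), translation preserves heights, so all three channels have the same height. Following the edges of a block proves both assertions. ∎

Give each start and end the height of its block. Note that if $c\trianglerighteq c'$ and the heights are equal, then $c$ and $c'$ are equivalent.

For normal $s\succeq N$, consider the bipartite graph on $A\cup B$ formed by those pairs of $R(s)$ that lie within a block. A vertex is *exposed in* $s$ if some maximum matching of this graph misses it. By (5), $w$ is exposed in $s$ iff $gw$ is exposed in $gs$.

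**Lemma 8.** Every $w\in A\cup B$ is exposed in some $Y\in\mathcal Y$. If a start $d$ and an end $u$ of the same block are both exposed in $s$, then $(d,u)\notin R(s)$.

*Proof.* Choose $Y\in\mathcal Y$ that loses a channel in the block of $w$. Suppose that $R(Y)$ contains a perfect matching of this block. Identifying starts with ends through $\Lambda$, view this matching as a permutation $\pi$.

Put $Y^1=Y$ and $Y^{j+1}=\Omega(Y,Y^j)$. These terms are admissible. By (6), $R(Y^j)$ contains $\pi^j$. By Lemma 6 for $\Omega(N,N)$, every minimal pair of $R(N)$ retained by $Y$ is retained by all $Y^j$. When $\pi^j$ is the identity, $Y^j$ loses fewer pairs than $Y$, a contradiction.

The block has equally many starts and ends, so it contains an exposed start and an exposed end. By Lemma 7(3), an element of $H$ moves the appropriate one to $w$.

For the second assertion, König's theorem implies that every maximum matching covers every vertex of a minimum vertex cover. So exposed vertices lie outside this cover and cannot be adjacent. ∎

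## 6. Paths through the gate

An *instance* $\alpha$ fills some main inputs of $\Gamma$, called *present*, with members of $\mathcal Y$. All other inputs hold $N$. Write $\alpha+v$ for the result of making an absent main input $v$ present. The input $v$ is *live* if $\alpha$ is false and $\alpha+v$ is true.

All false instances considered below have a live input. By Lemma 4, a live input $v$ has a context $g_{\alpha,v}\in G_0$. Thus $\alpha\in\mathcal N$, and

$$R(\alpha)=g_{\alpha,v}R(N),\qquad \Lambda(\alpha)=g_{\alpha,v}\Lambda,\qquad R(\alpha+v)=g_{\alpha,v}R(Y),\tag{7}$$

where $Y$ is the term put at $v$.

In a false instance, a visit to an absent main input is a *test* if, for some $Y\in\mathcal Y$, putting $Y$ there leaves no path inside the cell from its entry to its exit.

By Lemma 4, the outer context of this cell is $\preceq K$. If the cell is not full, its outer context belongs to $\mathcal S$, by the choice of $K$. So **tests occur only in full cells**. Their labels belong to $\Lambda$, since any other label gives a path for every $Y\in\mathcal Y$.

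A path that does not test $v$ *carries over* to $\alpha+v$: replace its visits to $v$ and keep everything else. If $\alpha+v$ is false, its tests and their labels are unchanged. This is because full cells stay full, and visits that were not tests do not become tests.

A *line* for a channel is a path for it with as few tests as possible. Let $\delta\ge1$ be the number of equivalence classes of $\Lambda$. A *system* for $\alpha$ consists of $\delta$ lines, one for some channel in each class of $\Lambda(\alpha)$.

**Lemma 9 (capacity).** In a system, distinct tests of the same input have inequivalent labels. In particular, each input is tested at most $\delta$ times in total.

*Proof.* If two such tests with equivalent labels lie on one line, splicing reduces the number of tests. If they lie on different lines, splicing in both directions shows that the two channels are equivalent. ∎

The *anchors* of a path are its tests of live inputs, together with its initial start and its final end when it has them. The *class* of a start or end is that of its channel. A test of a live input $v$ with label $\lambda$ has the class of $g_{\alpha,v}\lambda$. Classes depend on the instance, but the heights of anchors do not.

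**Lemma 10.** In a false instance:

1. If the first and last anchors of a path have equal heights, all its anchors have the same class.
2. Every line tests every live input exactly once.
3. Let $\ell$ be a line for $c$, and let $X$ be a set of live inputs. Number the start of $c$ by $0$, the inputs of $X$ by $1,\dots,|X|$ in their order on $\ell$, and the end of $c$ by $|X|+1$. Along any path whose anchors have the class of $c$, the number increases by at most one between consecutive numbered anchors.

*Proof.* Consider two anchors in their order on a path. By (4), the part between them extends to a path from the start of the first anchor's channel to the end of the second's. So these channels are related by $\trianglerighteq$. Assertion 1 follows.

A path for a channel must test every live input $v$. Otherwise it carries over to $\alpha+v$ for every $Y\in\mathcal Y$, contrary to (7). Assertion 1 and Lemma 9 exclude a second test on a line.

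For assertion 3, suppose that a path steps from $i$ to $j\ge i+2$. Follow $\ell$ to $i$, splice into this step, and splice back into $\ell$ at $j$. The result is a path for $c$ that does not test input $i+1$, which is impossible. ∎

We use an elementary fact about sequences of distinct integers in which each step increases by at most one. Such a sequence consists of runs of consecutive increasing integers, each run lying entirely below the previous one. Hence:

**(S1)** If the sequence begins with its minimum or ends with its maximum, it is a single run.

**(S2)** Its terms in any interval of integers form at most three contiguous parts of the sequence.

For (S2), the runs meeting the interval are consecutive, and all but the first and last are contained in it.

A *segment* of a line is the part from one anchor to another, inclusive. It may consist of a single anchor.

**Lemma 11 (segments).** Suppose that $\alpha$ and $\alpha+v$ are false, and that a segment of a line of $\alpha$ does not test $v$. After it is carried over to $\alpha+v$, all its anchors have one class, and it tests no live input twice.

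If it begins at a start $d$, its sequence of tested live inputs is a prefix of that of every line of $\alpha+v$ beginning at $d$. The dual statement holds for ends and suffixes.

*Proof.* Its extreme anchors remain anchors and have equal heights. Apply Lemma 10(1) and Lemma 9. For the last statements, apply Lemma 10(3) and (S1). ∎

**Lemma 12 (exchange).** Suppose that $\alpha$, $\alpha+p$ and $\alpha+q$ are false, that $\alpha+p+q$ is true, and that $z$ is live in $\alpha$. No line of $\alpha$ tests both $p$ and $q$ with all tests of $p$ before its test of $z$ and all tests of $q$ after it.

*Proof.* Suppose that such a line runs from $d'$ to $u$, and let $\zeta$ be its test of $z$. Let $u_*$ be the second component of the label of its last visit to $q$. This visit comes after $\zeta$.

Put any $Y_p\in\mathcal Y$ at $p$. The segment from $\zeta$ to $u$ carries over to $\alpha+p$. Let $(d,u)$ be the channel of $\alpha+p$ with end $u$, and let $\ell_1$ be a line for it. By Lemma 11, $\ell_1$ tests $z$ before $q$, and its label at $z$ is equivalent to that of $\zeta$.

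Put $g=g_{\alpha+p,q}$. Follow $\ell_1$ to $z$, splice into the segment, and continue through its last visit to $q$. With (4), this gives $(d,gu_*)\in R(\alpha+p)$. The rest of the segment avoids the argument at $q$, so (4) also gives $gu_*\ge u$. Since $(d,u)$ is minimal, $gu_*=u$.

Thus $g^{-1}d$ is the partner of $u_*$ in the matching $\Lambda$. In particular, it does not depend on $Y_p$. By Lemma 8, choose $Y_q$ in which this partner is exposed. Then, for every choice of $Y_p$, the corresponding start $d$ is exposed in $\alpha+p+q$.

Now argue dually, using the first visit to $p$. The channel $(d',u')$ of $\alpha+q$ has a line $\ell_2$ that tests $p$ before $z$, again with a label at $z$ equivalent to that of $\zeta$. There is a choice of $Y_p$, independent of $Y_q$, for which $u'$ is exposed in $\alpha+p+q$.

Make both choices. The channels $(d,u)$, $(d',u)$ and $(d',u')$ place $d$ and $u'$ in the same block. The part of $\ell_1$ before $z$ does not test $q$, and the part of $\ell_2$ after $z$ does not test $p$. Both carry over to $\alpha+p+q$. Splicing them at $z$ gives a path for $(d,u')$, contrary to Lemma 8. ∎

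## 7. Counting the tests

We identify $x_i$ with $i$, and write $a=a_{[n]}$ and $b=b_{[n]}$. Instances are listed by their present inputs, each filled with $Y_*$. Put $\Delta=n^{2/3}$. All implied constants below are absolute. In particular, they do not depend on $\delta$ or on the walker.

### Step 1: a random partition

For every nonempty $S\subseteq[n]$, fix a system for $\{a_S,b\}$. By (G1), all inputs in $S$ are live, so each line lists $S$ in some order. Likewise, fix a system for every $\{a,b_T\}$ with $T$ nonempty.

Assign the elements of $[n]$ independently and uniformly to three sets $Z,U,V$. Put $S=Z\cup U$ and $T=Z\cup V$.

The *$U$-discrepancy* of a path is the largest absolute difference between the numbers of $U$-tests and $Z$-tests in a contiguous part of it. Define $V$-discrepancy in the same way.

Given $S$, its division into $Z$ and $U$ is uniformly random. By Hoeffding's inequality, a line of the system for $\{a_S,b\}$ has $U$-discrepancy greater than $\Delta$ with probability at most $2n^2\exp(-n^{1/3}/2)$. The same holds on the other side. By Markov's inequality, for large $n$ we can fix a partition such that:

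- $|Z|$, $|U|$ and $|V|$ are within $\Delta$ of $n/3$;
- in each of the two systems, at most $\delta/n^2$ lines have the relevant discrepancy greater than $\Delta$.

Put $\alpha=\{a_S,b_T\}$. By (G1), for $p\in U$ and $q\in V$, the following instances are false and have the indicated live inputs.

| Instance | Live inputs include |
|---|---|
| $\alpha$ | $Z$ |
| $\alpha+b$ | $Z\cup U$ |
| $\alpha+a$ | $Z\cup V$ |
| $\alpha+p$ | $Z\cup V\cup\{b\}$ |
| $\alpha+q$ | $Z\cup U\cup\{a\}$ |

Lemma 12 applies to every $p\in U$, $q\in V$ and $z\in Z$, with $p$ and $q$ in either order.

### Step 2: most lines of $\alpha+b$ have small discrepancy

Put $\Delta'=1200\Delta$. Call a class of $\Lambda(\alpha+b)$ *good* if every line for every channel in it has $U$-discrepancy at most $\Delta'$.

Cut the system for $\{a_S,b\}$ at its tests of $b_T$. By Lemma 9, its $S$-tests are covered by at most $2\delta$ disjoint segments that do not test $b_T$. Discard the segments without an $S$-test. By Lemma 11, each remaining segment belongs to one class of $\alpha+b$.

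Each input in $S$ was tested with $\delta$ inequivalent labels. It therefore has exactly one of these tests in each class. So the segments belonging to any one class partition $S$.

Suppose that a class receives at most 400 segments, all from lines of discrepancy at most $\Delta$. Number $S$ according to any line of that class. By Lemma 10(3) and (S2), an interval of this order is a union of at most 1200 contiguous parts of the original lists. Hence the class is good.

At most $\delta/200$ classes receive more than 400 segments. Each original line contributes at most $n$ segments. So at most

$$\delta/200+\delta/n$$

classes are not good. The same bound holds for $\alpha+a$ and $V$-discrepancy.

### Step 3: lines of $\alpha$

Fix a system for $\alpha$. Call a line *regular* if its start and its end have good classes in both $\alpha+a$ and $\alpha+b$. The lines have distinct starts and distinct ends, and a class has at most two of each. So, for $n\ge800$, the number of irregular lines is at most

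$$8(\delta/200+\delta/n)\le\delta/20.$$

The $Z$-tests divide a line into *gaps*, including an initial and a final gap. Suppose that a regular line tests $b$ at most once. Remove the gap containing that test, or any gap if there is none. By Lemma 11, the at most two remaining segments each have $U$-discrepancy at most $\Delta'$. With $r=\lceil2\Delta'\rceil+1$, it follows that:

**(i)** Outside any one gap, the line has at least $|Z|-3\Delta'$ tests of $U$.

**(ii)** Between the first and last of any $r$ consecutive $Z$-tests, there is a $U$-test.

The same statements hold for $V$ if the line tests $a$ at most once.

If a line tests $b$ at least twice, it tests every $p\in U$. Otherwise Lemma 11, applied to the whole line and $\alpha+p$, would be violated, since $b$ is live there. The same holds for $a$ and $V$.

Consequently, **every regular line has at least $n/3-O(\Delta)$ tests of $U$, and at least $n/3-O(\Delta)$ tests of $V$.**

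**Claim.** A regular line with at most two tests of $a$ and $b$ together has at least $5n/6-O(\Delta)$ tests of $U\cup V$.

*Proof.* Let $z_1,\dots,z_m$ be its $Z$-tests in order. For large $n$, we have $m\ge4r$.

We begin with an observation. Suppose that the line tests $a$ at most once and tests no input in $V$ twice. By (ii), it has a $V$-test before $z_r$ and another after $z_{m-r}$. Lemma 12 then gives:

**(†)** Every input in $U$ that is tested at all is tested both before $z_r$ and after $z_{m-r}$.

*Case 1: the line tests $b$ twice and does not test $a$.* By Lemma 11 for $\alpha+a$, it tests no input in $V$ twice. It tests all of $U$, so (†) gives at least $2|U|$ tests of $U$. Together with its $V$-tests, this suffices. The case with $a$ and $b$ exchanged is symmetric.

*Case 2: the line tests each of $a,b$ at most once.* We first show that it tests all of $U\cup V$.

Suppose that it omits $p_0\in U$. By Lemma 11 for $\alpha+p_0$, it tests no input in $V$ twice, so (†) holds. By (ii), choose $p\in U$ tested between $z_r$ and $z_{m-r}$, and $q\in V$ tested after $z_{m-r}$. The segment from the start to $z_{m-r}$ tests $p$ twice and does not test $q$. This contradicts Lemma 11, because $p$ is live in $\alpha+q$. So all of $U$ is tested, and by symmetry so is all of $V$.

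If every input in $V$ is tested at least twice, we are done. Otherwise some $q\in V$ is tested exactly once. By Lemma 12, every input in $U$ that is tested exactly once is tested in the same gap as $q$. By (i), at least $|Z|-3\Delta'$ tests of $U$ therefore belong to inputs tested more than once. At least half of those tests are repetitions. The number of $U$-tests is thus at least

$$|U|+\tfrac12(|Z|-3\Delta')\ge n/2-O(\Delta).$$

Adding the $V$-tests proves the claim. ∎

### Step 4: the contradiction

By Lemma 9, the system has at most $2\delta$ tests of $a$ and $b$ together. So at least $\delta/3$ lines have at most two such tests, and at least $(1/3-1/20)\delta$ of these lines are regular.

Each regular line contributes at least $2n/3-O(\Delta)$ tests of $U\cup V$. For the lines covered by the Claim, this bound rises by $n/6$. The total is therefore at least

$$\delta\left(\frac{19}{20}\cdot\frac{2n}{3}+\frac{17}{60}\cdot\frac n6-O(\Delta)\right)=\delta\left(\frac{49}{72}n-O(\Delta)\right).$$

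But Lemma 9 bounds the same total by

$$\delta(|U|+|V|)\le\delta\left(\frac{48}{72}n+2\Delta\right).$$

Since $\delta\ge1$ and $\Delta=n^{2/3}$, these bounds contradict each other once $n$ exceeds an absolute constant.

The unsolved context $K$ of Section 4.2 therefore does not exist. This proves Proposition 3, and with it Theorem 2 and Theorems A and B. ∎
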